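\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem*{introcoro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Toric varieties containing all smooth $n$-folds]
{Toric varieties containing \\ all smooth projective $n$-folds}
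\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n \ge 2$ and in every characteristic, the
normal toric varieties into which all smooth projective varieties of
dimension $n$ can be embedded. For surfaces, this answers a question
of Banks, Coskun and Tucker. The answer is a finite condition on the
fan. It holds if and only if one test variety can be embedded, for
instance a very general intersection of $n+1$ quadrics in
$\PP^{2n+1}$. All weighted projective spaces of dimension at least
$2n+1$ satisfy the condition. We also show that if the Picard group of
a smooth variety $Y \subset \PP^{r}$ is generated by the hyperplane
class, then the least dimension of a toric variety containing $Y$ is
the dimension of the secant variety of $Y$.
\end{abstract}

\maketitle

\section*{Introduction}

Generic projection embeds every smooth projective variety of
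dimension $n$ into $\PP^{2n+1}$, and one may ask which other varieties
can take the place of the projective space. For curves,
Sankaran~\cite{Sa2}, partly following Koll\'ar, showed that any smooth
projective separably rationally connected variety of dimension at
least three will do. He also gave an explicit construction for smooth
projective toric threefolds. Surfaces behave differently: for example,
$(\PP^{1})^{5}$ contains no smooth projective surface of Picard number
one. Starting from this observation, Banks, Coskun and Tucker asked
which normal projective toric varieties contain every smooth
projective surface, and which smooth projective surfaces lie in a
given weighted projective fivefold,
see~\cite[Example~4.5, Questions~4.6 and~4.7]{BCT}. Earlier
obstructions to toric embeddings of small codimension concern abelian
surfaces in smooth toric fourfolds~\cite{Sa1}, \cite{Ka2} and singular
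curves~\cite{BCT}.

In this article, we answer both questions, together with their
analogues in all higher dimensions. As in~\cite{BCT}, the ground field
$\KK$ is uncountable and algebraically closed, of any characteristic.
We call a variety {\em $n$-universal\/} if every smooth projective
variety of dimension $n$ admits a closed embedding into it. Our toric
varieties are normal, but they need not be $\QQ$-factorial or
complete.

The main tool is the description of a morphism to a toric variety by
homogeneous coordinates. For smooth targets this is due to
Cox~\cite{Co}; see also the version of Oda and Sankaran
in~\cite{Sa1}, and~\cite{Ka1}, \cite{BB} for singular targets. We use
one coordinate for each member of a finite set $A$ of lattice vectors
which need not lie on the rays of the fan, as in the fantastacks of
Geraschenko and Satriano~\cite{GS}. These coordinates can be varied
freely. Hence, if one morphism belonging to $A$ is an embedding, then
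so is the general one with coordinates of the same degrees.

Counting double points and ramification points of the general
morphism along each torus orbit leads to a system of inequalities
for~$A$. We call $A$ {\em $n$-admissible\/} if it satisfies a linear
relation with positive coefficients, if any $n$ of its members lie in
a common cone, and if these inequalities hold, see
Definition~\ref{admissible}. That admissible sets give embeddings is a
dimension count in the spirit of generic projection and
of~\cite{Sa2}.

For the converse one has to show that the expected double points and
ramification points really occur. We prove this for
{\em test varieties}, that is, smooth $n$-dimensional varieties
$Y \subset \PP^{r}$ whose Picard group is generated by the hyperplane
class and whose secant variety $\Sec(Y)$ has dimension $2n+1$. A very
general intersection of $n+1$ quadrics in $\PP^{2n+1}$ is an example.
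Our first main result is the following, see Theorem~\ref{main}:

\begin{introthm}
Let $X$ be a toric variety and $Y$ a test variety of dimension
$n \ge 2$. Then the following statements are equivalent:
\begin{enumerate}
\item $X$ is $n$-universal.
\item $Y$ admits a closed embedding into $X$.
\item The fan of some orbit closure of $X$ has an $n$-admissible set
consisting of Hilbert basis elements of its cones.
\end{enumerate}
\end{introthm}

The third condition can be checked in finitely many steps. For $n=2$,
the second one says that a single K3 surface of degree eight decides
whether a toric variety contains all smooth projective surfaces.

The same method bounds the dimension of all toric varieties containing
a given variety at once. Our second main result says that if the
hyperplane class generates the Picard group, then no toric variety,
however singular, does better than linear projection, see
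Theorem~\ref{secant}:

\begin{introthm}
Let $Y \subset \PP^{r}$ be a smooth projective variety of positive
dimension whose Picard group is generated by the hyperplane class.
Then the least dimension of a toric variety containing $Y$ as a closed
subvariety is $\dim \Sec(Y)$.
\end{introthm}

In particular, for every $n \ge 2$ there is a smooth projective
$n$-fold which lies in no toric variety of dimension at most $2n$.

In Section~\ref{sec:simplicial} we specialize to simplicial fans. In
characteristic zero, the criterion then involves only the rays and
does not depend on the lattice. For weighted projective spaces we
obtain in every characteristic, see Corollary~\ref{wps}:

\begin{introcoro}
Let $n \ge 2$. A weighted projective space is $n$-universal if and
only if its dimension is at least $2n+1$. In particular, every smooth
projective surface embeds into every weighted projective fivefold.
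\end{introcoro}

The last section treats surfaces and shows by two examples that the
arithmetic part of the criterion is needed. The cubic scroll in
$\PP^{7}$ given by the $2 \times 2$ minors of a $2 \times 3$ matrix of
coordinates contains all smooth projective surfaces, whereas its
quotient by the sign change of the matrix does not. Moreover, for each
prime $p \ge 7$ there is a complete simplicial fan whose toric
fivefold is $2$-universal precisely in the characteristics different
from~$p$. The questions of~\cite{BCT} on embeddings of singular curves
and surfaces are not treated here.

\tableofcontents

\section{Admissible sets of lattice vectors}\label{sec:admissible}

We work over an uncountable algebraically closed field $\KK$.
Varieties are irreducible and separated, points are closed points, and
embeddings are closed embeddings. This section fixes the toric
notation, for which we refer to~\cite{CLS}, and introduces the
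combinatorial condition of the main theorem.

Let $\Sigma$ be a fan in a lattice $N$, let $M$ be the dual lattice,
and let $X$ be the associated toric variety, with torus $T$. The
character of $u \in M$ is denoted by $\chi^{u}$. A cone
$\sigma \in \Sigma$ gives an affine chart $X_{\sigma}$, whose algebra
of functions is spanned by the $\chi^{u}$ with
$u \in \sigma^{\vee} \cap M$. It also gives a lattice and an orbit
$$
N(\sigma) := N/(N \cap \lin \sigma),
\qquad
O_{\sigma} = \Hom(\sigma^{\perp} \cap M, \KK^{*}).
$$
When $\sigma$ is understood, $\bar{v}$ denotes the class of $v \in N$
in $N(\sigma)$, and $z \mapsto z^{\bar{v}}$ the corresponding
one-parameter subgroup of the torus $O_{\sigma}$. The closure of an
orbit $O_{\tau}$ is the toric variety of the fan $\Sigma_{\tau}$ in
$N(\tau)$ formed by the images of the cones containing~$\tau$. In
particular, $\Sigma_{0} = \Sigma$.

The {\em Hilbert basis\/} of $\sigma$ is the minimal system of
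generators of the monoid $\sigma \cap N$. We write $\Hb(\Sigma)$ for
the union of the Hilbert bases of all cones of $\Sigma$. This is a
finite set.

\begin{defi}\label{visible}
Let $I \subset N \setminus \{0\}$ be a finite set contained in a cone
of $\Sigma$, and let $\sigma(I) \in \Sigma$ be the smallest cone
containing $I$. An element $v \in I$ is {\em visible in $I$\/} if
there is a $u \in \sigma(I)^{\vee} \cap M$ with
$$
\pair{u}{v} = 1,
\qquad
\pair{u}{v'} = 0 \text{ for all } v' \in I \setminus \{v\}.
$$
We denote by $b(I)$ the number of elements of $I$ which are not
visible in $I$.
\end{defi}

Now fix a finite set $A \subset N \setminus \{0\}$. For a subset
$I \subset A$ contained in a cone of $\Sigma$, let $e(I)$ and
$e_{\KK}(I)$ be the dimensions of the vector subspaces spanned by the
image of the whole set $A$ in
$$
N(\sigma(I)) \otimes_{\ZZ} \QQ
\qquad \text{and} \qquad
N(\sigma(I)) \otimes_{\ZZ} \KK,
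$$
respectively. Thus $e(\emptyset)$ is the rank of $A$. We always have
$e_{\KK}(I) \le e(I)$, with equality in characteristic zero.

\begin{defi}\label{admissible}
Let $A \subset N \setminus \{0\}$ be finite, and let $n \ge 1$.
\begin{enumerate}
\item $A$ is {\em balanced\/} if $\sum_{v \in A} a_{v} v = 0$ holds
with positive integers $a_{v}$.
\item $A$ is {\em $n$-neighbourly\/} if every $I \subset A$ with
$|I| \le n$ lies in a cone of $\Sigma$.
\item $A$ is {\em $n$-admissible\/} if it is balanced and
$n$-neighbourly, and every $I \subset A$ with $0 \le |I| \le n$
satisfies
\begin{align}
e(I) & \ge 2(n - |I|) + 1, \label{ineq1} \\
e_{\KK}(I) & \ge 2(n - |I|) + b(I). \label{ineq2}
\end{align}
\end{enumerate}
\end{defi}

If the cones $\sigma(I)$ are small, then only the empty set has to be
checked:

\begin{lemma}\label{smallcones}
Let $A$ be balanced and $n$-neighbourly, and suppose that
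$\dim \sigma(I) \le |I|$ for all $I \subset A$ with $|I| \le n$. Then
$A$ is $n$-admissible if and only if $e(\emptyset) \ge 2n+1$ and
$e_{\KK}(\emptyset) \ge 2n$.
\end{lemma}

\begin{proof}
The kernel of $N \to N(\sigma(I))$ is a direct summand of rank at most
$|I|$. Hence $e(I) \ge e(\emptyset) - |I|$ and
$e_{\KK}(I) \ge e_{\KK}(\emptyset) - |I|$. Together with
$b(I) \le |I|$, this gives the assertion.
\end{proof}

\begin{exam}\label{wpsfan}
Let $a_{0}, \ldots, a_{d}$ be positive integers with greatest common
divisor one, and let $v_{0}, \ldots, v_{d}$ be the images of the
standard basis vectors in
$N := \ZZ^{d+1}/\ZZ(a_{0}, \ldots, a_{d})$. The proper subsets of
$A := \{v_{0}, \ldots, v_{d}\}$ generate the cones of the fan of
$\PP(a_{0}, \ldots, a_{d})$. The set $A$ is balanced and generates
$N$. By Lemma~\ref{smallcones}, it is $n$-admissible whenever
$d \ge 2n+1$.
\end{exam}

\section{Morphisms in homogeneous coordinates}\label{sec:coordinates}

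In this section, we associate to a balanced set an irreducible family
of morphisms to $X$, and we compute their values and differentials.
The construction is a variant of those in~\cite{Co}
and~\cite[Section~2]{Sa1}.

Let $S$ be a smooth projective variety of dimension $n \ge 1$ with a
very ample line bundle $L$. Fix a balanced set $A$ and a relation
$\sum a_{v} v = 0$ with positive integers $a_{v}$. Put
$$
V := \bigoplus_{v \in A} H^{0}(S, L^{a_{v}}),
\qquad
I_{s}(y) := \{v \in A; \; s_{v}(y) = 0\}
$$
for $s = (s_{v}) \in V$ and $y \in S$. Let $V^{\circ} \subset V$ be
the set of those $s$ for which no $s_{v}$ is the zero section and each
of the sets $I_{s}(y)$ lies in a cone of $\Sigma$. For
$s \in V^{\circ}$ and $u \in M$, the product
$$
s^{u} := \prod_{v \in A} s_{v}^{\pair{u}{v}}
$$
has degree $\sum a_{v} \pair{u}{v} = 0$, and so it is a rational
function on $S$.

\begin{lemma}\label{family}
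The set $V^{\circ}$ is open in $V$, and we have:
\begin{enumerate}
\item There is a morphism $V^{\circ} \times S \to X$,
$(s,y) \mapsto f_{s}(y)$, with $f_{s}^{*}\chi^{u} = s^{u}$ for all
$u \in M$.
\item The set of all $s \in V^{\circ}$ for which $f_{s}$ is an
embedding is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is complete, the condition that the $s_{v}$ with $v$ in a
given subset of $A$ have a common zero is closed in $V$. So
$V^{\circ}$ is open.

For $\sigma \in \Sigma$, let $U_{\sigma} \subset V^{\circ} \times S$
be the open set defined by $I_{s}(y) \subset \sigma$. These sets cover
$V^{\circ} \times S$. For $u \in \sigma^{\vee} \cap M$, the function
$(s,y) \mapsto s^{u}(y)$ is regular on $U_{\sigma}$. This defines
morphisms $U_{\sigma} \to X_{\sigma}$. They agree on the dense open
set $U_{0}$ and hence glue together, which proves the first assertion.
The second one is the openness of the property of being an embedding
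in a proper family~\cite[Prop.~4.6.7]{EGA}, applied with a completion
of $X$ as the target.
\end{proof}

\begin{lemma}\label{local}
Let $s \in V^{\circ}$ and $y \in S$. Put $I := I_{s}(y)$ and
$\sigma := \sigma(I)$, and regard the $s_{v}$ as functions by means of
a trivialization of $L$ near $y$.
\begin{enumerate}
\item The point $f_{s}(y)$ lies in $O_{\sigma}$ and equals
$\prod_{v \in A \setminus I} s_{v}(y)^{\bar{v}}$.
\item A tangent vector $\xi \in T_{y}S$ lies in the kernel of $df_{s}$
if and only if $ds_{v}(\xi) = 0$ holds for all $v$ visible in $I$, and
\begin{equation}\label{kernel}
\sum_{v \in A \setminus I} \frac{ds_{v}(\xi)}{s_{v}(y)} \, \bar{v}
\; = \; 0
\quad \text{in } N(\sigma) \otimes_{\ZZ} \KK.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_{s}(y) \in X_{\sigma}$. For $u \in \sigma^{\vee} \cap M$,
consider the sum $m(u) := \sum_{v \in I} \pair{u}{v}$ of nonnegative
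integers. It vanishes if and only if the face $\sigma \cap u^{\perp}$
contains $I$. By minimality of $\sigma$, this means
$u \in \sigma^{\perp}$. So $s^{u}(y) \ne 0$ holds exactly for
$u \in \sigma^{\perp}$, and the first assertion follows.

The vector $\xi$ lies in the kernel of $df_{s}$ if and only if
$ds^{u}(\xi) = 0$ for all $u \in \sigma^{\vee} \cap M$. If
$m(u) \ge 2$, then $s^{u}$ vanishes to order at least two at $y$ and
imposes no condition. If $m(u) = 1$, then $s^{u}$ is a unit times
$s_{v}$ for some $v$ visible in $I$, and all visible elements occur in
this way. If $m(u) = 0$, then the logarithmic derivative of $s^{u}$
along $\xi$ is the value of $u$ on the left hand side
of~\eqref{kernel}. As $\sigma^{\perp} \cap M$ is the dual lattice of
$N(\sigma)$, this proves the second assertion.
\end{proof}

If $L$ generates the Picard group, then the construction yields all
morphisms meeting the torus, and finitely many sets $A$ suffice:

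\begin{prop}\label{allmorphisms}
Suppose that $\Pic(S)$ is generated by $L$, and let
$f \colon S \to X$ be a morphism whose image meets $T$. Then there are
a balanced set $A \subset \Hb(\Sigma)$ with a relation
$\sum a_{v}v = 0$ as above, an $s \in V^{\circ}$ and a $t \in T$ such
that $f = t \cdot f_{s}$.
\end{prop}

\begin{proof}
For a prime divisor $D \subset S$, define $v_{D} \in N$ by
$\pair{u}{v_{D}} = \ord_{D}(f^{*}\chi^{u})$. Only finitely many
$v_{D}$ are nonzero. If $y \in D$ and $f(y) \in X_{\sigma}$, then
$f^{*}\chi^{u}$ is regular at $y$ for all
$u \in \sigma^{\vee} \cap M$, and therefore $v_{D} \in \sigma$. In
particular, there is a smallest cone $\sigma_{D} \in \Sigma$
containing $v_{D}$. Write
$$
v_{D} = \sum_{v \in \Hb(\Sigma)} c_{D,v} \, v,
$$
with nonnegative integers $c_{D,v}$ that vanish unless
$v \in \sigma_{D}$. Let $A$ consist of all $v$ with $c_{D,v} > 0$ for
some $D$.

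Every $D$ is the divisor of a section $h_{D}$ of $L^{d_{D}}$ with
$d_{D} > 0$. For $v \in A$, set
$$
s_{v} := \prod_{D} h_{D}^{c_{D,v}},
\qquad
a_{v} := \sum_{D} c_{D,v} d_{D} > 0.
$$
The divisors $\sum_{D} \pair{u}{v_{D}} D$ are principal, whence
$\sum a_{v} v = \sum d_{D} v_{D} = 0$. Suppose that
$f(y) \in X_{\sigma}$ and $s_{v}(y) = 0$. Then $v \in \sigma_{D}$ for
some $D$ through $y$, and we saw that $\sigma_{D} \subset \sigma$.
Thus $I_{s}(y) \subset \sigma$, which shows $s \in V^{\circ}$.

The rational functions $f^{*}\chi^{u}$ and $s^{u}$ have the same
divisor. Their quotient is a nonzero constant depending
multiplicatively on $u$, and this defines the element $t \in T$.
\end{proof}

\section{Construction of embeddings}\label{sec:construction}

We show that admissible sets produce embeddings of arbitrary smooth
projective varieties. The notation is that of
Section~\ref{sec:coordinates}, and no assumption is made on $\Pic(S)$.

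\begin{prop}\label{embedding}
If $A$ is $n$-admissible, then a general $s \in V$ belongs to
$V^{\circ}$ and $f_{s} \colon S \to X$ is an embedding.
\end{prop}

\begin{proof}
All the bundles $L^{a_{v}}$ are very ample. Hence the linear map
sending $s \in V$ to the values of the $s_{v}$ at two distinct points
is surjective, and so is the one sending $s$ to the $1$-jets of the
$s_{v}$ at one point. We use this for three dimension counts. Each
rests on the fact that a constructible subset of $V \times W$ whose
fibres over $W$ have codimension greater than $\dim W$ in $V$ does not
dominate~$V$.

First, fix $y \in S$ and a nonempty $I \subset A$. The condition that
the $s_{v}$, $v \in I$, vanish at $y$ with linearly dependent
differentials has codimension
$$
|I| + \max(0, n - |I| + 1) \ge n+1 .
$$
So there is a dense open $V' \subset V$ such that for all $s \in V'$
and $y \in S$ the differentials $ds_{v}$, $v \in I_{s}(y)$, are
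linearly independent at $y$. In particular, $|I_{s}(y)| \le n$. Since
$A$ is $n$-neighbourly, we obtain $V' \subset V^{\circ}$.

Next we treat injectivity. Fix $y \ne y'$ in $S$ and subsets
$I, I' \subset A$ with at most $n$ elements. Consider the $s \in V'$
with
$$
I_{s}(y) = I, \qquad I_{s}(y') = I', \qquad f_{s}(y) = f_{s}(y').
$$
By Lemma~\ref{local}, such $s$ exist only if $\sigma(I)$ and
$\sigma(I')$ are the same cone $\sigma$. Then $e(I)$ and $e(I')$ are
the same number $e$. The third condition says that the nonzero values
of the $s_{v}$ at $y$ and $y'$ lie in the kernel of
$$
(\KK^{*})^{A \setminus I} \times (\KK^{*})^{A \setminus I'}
\to O_{\sigma},
\qquad
(z,z') \mapsto \prod z_{v}^{\bar{v}} \cdot \prod (z'_{v})^{-\bar{v}}.
$$
As $\bar{v} = 0$ for $v \in I \cup I'$, the image of this homomorphism
has dimension $e$. Thus the three conditions together have codimension
at least $|I| + |I'| + e$. Applying~\eqref{ineq1} to the smaller of
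the two sets, we see that this number is at least $2n+1$. Hence the
general $f_{s}$ is injective.

Finally, fix $y \in S$ and $I \subset A$ with $|I| \le n$. Consider
the $s \in V'$ with $I_{s}(y) = I$, a condition of codimension $|I|$.
Fix the $1$-jets at $y$ of the $s_{v}$ with $v \in I$, and the values
at $y$ of the other $s_{v}$. The common kernel $U \subset T_{y}S$ of
the $ds_{v}$ with $v$ visible in $I$ has dimension
$$
m := n - |I| + b(I).
$$
Let $E \subset N(\sigma(I)) \otimes_{\ZZ} \KK$ be the span of the
image of $A$. The left hand side of~\eqref{kernel} defines a linear
map $U \to E$. By Lemma~\ref{local}, its kernel is the kernel of
$df_{s}$ at~$y$. For $m = 0$ this kernel is zero, so assume $m > 0$.
The assignment of this element of $\Hom(U,E)$ to the differentials
$ds_{v}$, $v \in A \setminus I$, is linear and surjective.
By~\eqref{ineq2}, the noninjective maps have codimension
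$$
e_{\KK}(I) - m + 1 \ge n - |I| + 1
$$
in $\Hom(U,E)$. Altogether, the $s \in V'$ for which $df_{s}$ is not
injective at $y$ have codimension at least $n+1$.

So the general $f_{s}$ is injective and has injective differential at
every point. Being proper, it is an embedding.
\end{proof}

\section{Double points and ramification points}\label{sec:obstructions}

In this section, we prove that the inequalities~\eqref{ineq1}
and~\eqref{ineq2} are necessary if the source has a large secant
variety. The idea is to specialize the coordinates $s_{v}$ to affine
linear functions. For these, the equations of a double point or a
ramification point become linear conditions on a secant or tangent
line. Solutions of the expected dimension then persist for general $s$.

Let $Y \subset \PP^{r}$ be a smooth projective variety of dimension
$n \ge 1$. Recall that $\Sec(Y)$ is the closure of the union of the
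lines through two distinct points of~$Y$, and that $\Tan(Y)$ is the
union of the embedded tangent spaces. A theorem of Fulton and
Hansen~\cite{FH}, valid in any characteristic, says that either
$\Tan(Y) = \Sec(Y)$, or $\dim \Tan(Y) = 2n$ and
$\dim \Sec(Y) = 2n+1$; see also~\cite[Thm.~I.1.4]{Za}. In particular,
$\dim \Sec(Y) = 2n+1$ implies $\dim \Tan(Y) = 2n$.

Given a hyperplane $H \subset \PP^{r}$ not containing $Y$, identify
its complement with $\KK^{r}$ and $H$ with the space $\PP^{r-1}$ of
directions in $\KK^{r}$. Put $Y_{0} := Y \setminus H$. Let $W_{1}$ be
the variety of pairs of distinct points of $Y_{0}$, and let $W_{2}$ be
the variety of pairs $(y,[\xi])$ of a point and a tangent direction of
$Y_{0}$. They have dimensions $2n$ and $2n-1$, and they come with
morphisms
$$
\gamma_{1} \colon W_{1} \to \PP^{r-1}, \ (y,y') \mapsto [y-y'],
\qquad
\gamma_{2} \colon W_{2} \to \PP^{r-1}, \ (y,[\xi]) \mapsto [\xi].
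$$

\begin{lemma}\label{directions}
In the above notation, we have:
\begin{enumerate}
\item For a suitable $H$, the image of $\gamma_{1}$ has dimension at
least $\dim \Sec(Y) - 1$.
\item If $\dim \Sec(Y) = 2n+1$, then $\gamma_{2}$ is generically
finite for a suitable $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples $(y,y',z)$, where $y \ne y'$ are points of $Y$ and $z$
lies on the line joining them, form a variety of dimension $2n+1$. It
dominates $\Sec(Y)$ via the projection to $z$. Choose a triple with
$z \ne y,y'$ at which the fibre of this projection has dimension
$\delta := 2n+1-\dim \Sec(Y)$. Let $H$ be a hyperplane meeting the
line through $y$ and $y'$ only in $z$. The map $\gamma_{1}$ sends a
pair to the intersection point of its line with $H$. So its fibre
through $(y,y')$ has dimension at most $\delta$ at that point, and its
image has dimension at least $2n - \delta$.

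For the second assertion, use the triples $(y,\Lambda,z)$, where
$\Lambda$ is a tangent line at $y$ and $z \in \Lambda$. They form a
variety of dimension $2n$, which maps generically finitely onto
$\Tan(Y)$ by the theorem of Fulton and Hansen. Now the same argument
applies with $\delta = 0$.
\end{proof}

We also need two elementary facts on dimensions.

\begin{lemma}\label{cutting}
Let $Z$ be an algebraic set of pure dimension $m$, let
$\gamma \colon Z \to \PP^{r-1}$ be a morphism, and let $e \ge 0$.
Suppose that the fibre of $\gamma$ through $w \in Z$ has dimension at
most $m-e$ at $w$. Then there are $e$ linear forms vanishing at
$\gamma(w)$ such that the inverse image of their zero set has
dimension $m-e$ at $w$.
\end{lemma}

\begin{proof}
Suppose that $j < e$ forms cutting out dimension $m-j$ at $w$ have
been chosen. Every component through $w$ of the resulting set has
dimension $m-j > m-e$, so none is contracted by $\gamma$. A general
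form vanishing at $\gamma(w)$ therefore vanishes identically on none
of them.
\end{proof}

\begin{lemma}\label{persistence}
Let $V$ and $W$ be varieties, and let $C$ be the zero set of $c$
regular functions on an open subset of $V \times W$. Suppose that at
some point of $C$ the fibre of the projection $C \to V$ has dimension
$\dim W - c$. Then $C$ has dense image in~$V$.
\end{lemma}

\begin{proof}
A component of $C$ through the given point has dimension at least
$\dim V + \dim W - c$. By the theorem on fibre dimensions, its image
has dimension at least $\dim V$.
\end{proof}

For the rest of the section, let $A$ be balanced and $n$-neighbourly.
We apply the construction of Section~\ref{sec:coordinates} to
$S = Y$, the bundle $L = \mathcal{O}_{Y}(1)$ and any relation
$\sum a_{v}v = 0$ with positive integer coefficients. Once $H$ is
chosen, we trivialize $L$ over $Y_{0}$ by an equation of $H$. Since
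$a_{v} \ge 1$, every affine linear function on $\KK^{r}$ then
represents a global section of $L^{a_{v}}$.

\begin{prop}\label{doublepoints}
Let $I \subset A$ with $|I| \le n$, and assume one of the following:
\begin{enumerate}
\item[(a)] $I = \emptyset$ and $e(\emptyset) < \dim \Sec(Y)$,
\item[(b)] $\dim \Sec(Y) = 2n+1$ and $e(I) \le 2(n-|I|)$.
\end{enumerate}
Then none of the morphisms $f_{s}$, $s \in V^{\circ}$, is an
embedding.
\end{prop}

\begin{proof}
Put $i := |I|$, $e := e(I)$ and $\sigma := \sigma(I)$. Choose $H$ as
in the first part of Lemma~\ref{directions}. For a tuple
$\ell = (\ell_{v})_{v \in I}$ of affine linear functions, let
$$
Z_{\ell} := \{(y,y') \in W_{1}; \;
\ell_{v}(y) = \ell_{v}(y') = 0 \text{ for all } v \in I\}.
$$
We claim that for some $\ell$ this set has pure dimension $2(n-i)$ and
contains a point $w$ at which the fibre of $\gamma_{1}$ has dimension
at most $2(n-i) - e$.

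In case~(a) we have $Z_{\ell} = W_{1}$, and a general $w$ will do. In
case~(b), the map $\gamma_{1}$ is quasi-finite on a dense open set
$W_{1}' \subset W_{1}$. By Bertini's Theorem, a general $\ell$ cuts
$Y_{0}$ transversally in a set of pure dimension $n-i$. This set has
at least two points, also for $i = n$, because $Y$ is not a linear
space. So $Z_{\ell}$ is nonempty of pure dimension $2(n-i)$. The pairs
$(w,\ell)$ with $w \in Z_{\ell}$ form a vector bundle over $W_{1}$.
Its total space is irreducible and, as just seen, dominates the space
of tuples $\ell$. Hence so does its part over $W_{1}'$. Thus a general
$Z_{\ell}$ meets $W_{1}'$, and the claim follows.

Write $w = (y_{0},y_{0}')$. Choose a subset $B \subset A \setminus I$
of $e$ elements whose classes in $N(\sigma)$ are linearly independent.
Lemma~\ref{cutting} gives linear forms $\lambda_{v}$, $v \in B$, on
$\KK^{r}$ such that
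\begin{equation}\label{linearsystem}
\{(y,y') \in Z_{\ell}; \;
\lambda_{v}(y-y') = 0 \text{ for all } v \in B\}
\end{equation}
contains $w$ and has dimension $2(n-i)-e$ there. Define $s^{0} \in V$
by
\begin{equation}\label{special}
s^{0}_{v}(y) :=
\begin{cases}
\ell_{v}(y), & v \in I, \\
1 + \lambda_{v}(y - y_{0}), & v \in B, \\
1, & \text{otherwise.}
\end{cases}
\end{equation}
The point $s^{0}$ need not belong to $V^{\circ}$. Note that for
$v \notin I$ the function $s^{0}_{v}$ has the value one at both
$y_{0}$ and $y_{0}'$.

Consider the open subset of $V \times W_{1}$ on which $s_{v}(y)$ and
$s_{v}(y')$ are nonzero for all $v \notin I$. In it, let $C$ be the
closed subset defined by
$$
s_{v}(y) = s_{v}(y') = 0 \text{ for } v \in I,
\qquad
\prod_{v \in A \setminus I}
\left( \frac{s_{v}(y)}{s_{v}(y')} \right)^{\bar{v}} = 1.
$$
The product takes its values in a fixed $e$-dimensional subtorus of
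$O_{\sigma}$. So $C$ is the zero set of $2i+e$ regular functions, and
it contains $(s^{0},w)$. The homomorphism
$(\KK^{*})^{B} \to O_{\sigma}$ given by the $\bar{v}$ has finite
kernel. Therefore, for $s = s^{0}$ and near $w$, the last equation
says that $s^{0}_{v}(y) = s^{0}_{v}(y')$ for all $v \in B$. In other
words, the fibre of $C$ over $s^{0}$ coincides near $w$ with the
set~\eqref{linearsystem}.

By Lemma~\ref{persistence}, the image of $C$ in $V$ is dense. For
$s \in V^{\circ}$ in this image, Lemma~\ref{local} shows that $f_{s}$
is not injective. As the embeddings form an open subset of~$V$ by
Lemma~\ref{family}, there are none.
\end{proof}

\begin{prop}\label{ramification}
Assume $\dim \Sec(Y) = 2n+1$. If some $I \subset A$ with $|I| \le n$
satisfies $e_{\KK}(I) < 2(n-|I|) + b(I)$, then none of the morphisms
$f_{s}$, $s \in V^{\circ}$, is an embedding.
\end{prop}

\begin{proof}
Put $i := |I|$ and $e := e_{\KK}(I)$. Let $J \subset I$ be the set of
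visible elements, and put $j := |J|$. The assumption reads
$$
0 \le e \le m := 2n-1-i-j.
$$
As $j \le i$, this forces $j < n$. Choose $H$ such that $\gamma_{2}$
is quasi-finite on a dense open set $W_{2}' \subset W_{2}$. For a
tuple $\ell = (\ell_{v})_{v \in I}$ of affine linear functions, let
$$
Z_{\ell} := \{(y,[\xi]) \in W_{2}; \;
\ell_{v}(y) = 0 \text{ for } v \in I, \
d\ell_{v}(\xi) = 0 \text{ for } v \in J\}.
$$
A general $\ell$ cuts $Y_{0}$ transversally in a nonempty set of pure
dimension $n-i$, and $Z_{\ell}$ is a $\PP^{n-j-1}$-bundle over this
set. So $Z_{\ell}$ is nonempty of pure dimension $m$. The pairs
$(w,\ell)$ with $w \in Z_{\ell}$ form a vector bundle over $W_{2}$. As
in the preceding proof, it follows that a general $Z_{\ell}$ contains
a point $w = (y_{0},[\xi_{0}])$ of $W_{2}'$.

Let $E \subset N(\sigma(I)) \otimes_{\ZZ} \KK$ be the span of the
image of $A$, and choose a subset $B \subset A \setminus I$ of $e$
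elements mapping to a basis of $E$. Lemma~\ref{cutting} gives linear
forms $\lambda_{v}$, $v \in B$, such that
\begin{equation}\label{linearsystem2}
\{(y,[\xi]) \in Z_{\ell}; \;
\lambda_{v}(\xi) = 0 \text{ for all } v \in B\}
\end{equation}
contains $w$ and has dimension $m-e$ there. With these data, define
$s^{0} \in V$ by the formula~\eqref{special}.

Near $w$, normalize $\xi$ by setting one of its coordinates equal to
one. In a neighbourhood of $(s^{0},w)$ in $V \times W_{2}$ on which
$s_{v}(y) \ne 0$ for all $v \notin I$, let $C$ be defined by
$$
s_{v}(y) = 0 \text{ for } v \in I,
\qquad
ds_{v}(\xi) = 0 \text{ for } v \in J,
\qquad
\sum_{v \in A \setminus I}
\frac{ds_{v}(\xi)}{s_{v}(y)} \, \bar{v} = 0.
$$
The sum takes its values in $E$, so these are $i+j+e$ equations. For
$s = s^{0}$, the last one says that $\lambda_{v}(\xi) = 0$ for all
$v \in B$. Hence the fibre of $C$ over $s^{0}$ coincides near $w$
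with~\eqref{linearsystem2}, and its dimension at $w$ is
$\dim W_{2} - (i+j+e)$.

By Lemma~\ref{persistence}, the image of $C$ in $V$ is dense. For
$s \in V^{\circ}$ in this image, Lemma~\ref{local} shows that $df_{s}$
has a nonzero kernel at some point. The assertion follows from
Lemma~\ref{family}.
\end{proof}

\section{The embedding theorems}\label{sec:main}

We now combine the preceding sections to prove the two main results.
First we provide the varieties to which
Section~\ref{sec:obstructions} will be applied.

\begin{defi}
A {\em test variety\/} is a smooth projective variety
$Y \subset \PP^{r}$ such that $\Pic(Y)$ is generated by
$\mathcal{O}_{Y}(1)$ and $\dim \Sec(Y) = 2 \dim Y + 1$.
\end{defi}

\begin{lemma}\label{testexists}
For $n \ge 2$, a very general intersection $Y$ of $n+1$ quadrics in
$\PP^{2n+1}$ is a test variety of dimension $n$.
\end{lemma}

\begin{proof}
The variety $Y$ is smooth by Bertini's Theorem. The Picard group of a
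smooth complete intersection of dimension at least three is generated
by the hyperplane class~\cite[Exp.~XII, Cor.~3.7]{SGA2}. By Deligne's
form of Noether's Theorem~\cite{De}, the same holds in every
characteristic for the geometric generic complete intersection
surface, except in the multidegrees $(2)$, $(3)$ and $(2,2)$. As $\KK$
is uncountable, this covers the case $n=2$.

To determine the secant variety, take affine coordinates
$x_{1}, \ldots, x_{n}, y_{1}, \ldots, y_{n}, z$ and consider the
special quadrics
$$
y_{k} = x_{1}x_{k} \quad (1 \le k \le n), \qquad z = x_{1}y_{1}.
$$
In $\KK^{2n+1}$ they meet transversally in a graph over $\KK^{n}$.
Restriction to this graph identifies the affine linear functions with
the polynomials
$$
g(x_{1}) + \sum_{k=2}^{n} g_{k}(x_{1})x_{k},
\qquad \deg g \le 3, \quad \deg g_{k} \le 1.
$$
If such a polynomial vanishes to order two at $x = 0$ and at
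$x = (1,0,\ldots,0)$, then $x_{1}^{2}(x_{1}-1)^{2}$ divides $g$ and
$x_{1}(x_{1}-1)$ divides each $g_{k}$. So the polynomial is zero.
Thus the embedded tangent spaces at these two points span
$\PP^{2n+1}$.

The space of tuples of quadrics with two common points is smooth over
the space of tuples of quadrics wherever the intersection is
transversal at both points. There, the spanning condition is open.
Consequently, a general $Y$ also has two points whose tangent spaces
span $\PP^{2n+1}$. For the affine cone $\widehat{Y}$, this means that
the addition map $\widehat{Y} \times \widehat{Y} \to \KK^{2n+2}$ has
surjective differential at some smooth point. Hence
$\Sec(Y) = \PP^{2n+1}$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be the toric variety of a fan $\Sigma$, and let $Y$ be any
test variety of dimension $n \ge 2$. Then the following statements are
equivalent:
\begin{enumerate}
\item[(i)] $X$ is $n$-universal.
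\item[(ii)] $Y$ admits an embedding into $X$.
\item[(iii)] For some $\tau \in \Sigma$, a subset of
$\Hb(\Sigma_{\tau})$ is $n$-admissible for $\Sigma_{\tau}$.
\item[(iv)] For some $\tau \in \Sigma$, the fan $\Sigma_{\tau}$ has an
$n$-admissible set.
\end{enumerate}
In particular, {\rm (i)}, {\rm (iii)} and {\rm (iv)} are equivalent
for every $n \ge 2$.
\end{thm}

\begin{proof}
Clearly (i) implies~(ii), and (iii) implies~(iv).
Proposition~\ref{embedding}, applied to the closure of $O_{\tau}$,
shows that (iv) implies~(i).

Assume~(ii). The generic point of $Y$ is mapped into some orbit
$O_{\tau}$. Then $Y$ is embedded into the toric variety of
$\Sigma_{\tau}$ and meets its torus. By
Proposition~\ref{allmorphisms}, there is a balanced set
$A \subset \Hb(\Sigma_{\tau})$ with a relation for which some $f_{s}$,
$s \in V^{\circ}$, is an embedding. Any $n$ or fewer of the sections
$s_{v}$ have a common zero on $Y$, because they are sections of ample
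bundles. So $A$ is $n$-neighbourly. Propositions~\ref{doublepoints}
and~\ref{ramification} give the inequalities~\eqref{ineq1}
and~\eqref{ineq2}. This proves~(iii).

The last assertion follows from Lemma~\ref{testexists}.
\end{proof}

\begin{thm}\label{secant}
Let $Y \subset \PP^{r}$ be a smooth projective variety of positive
dimension such that $\Pic(Y)$ is generated by $\mathcal{O}_{Y}(1)$.
Then the least dimension of a toric variety into which $Y$ embeds is
$\dim \Sec(Y)$.
\end{thm}

\begin{proof}
Let $h := \dim \Sec(Y)$. Projection from a linear subspace of
dimension $r-h-1$ disjoint from $\Sec(Y)$ embeds $Y$ into $\PP^{h}$.

Conversely, let $Y$ be embedded into a toric variety $X$. As in the
preceding proof, we obtain a balanced $(\dim Y)$-neighbourly set $A$
for the fan of an orbit closure such that some $f_{s}$ is an
embedding. Case~(a) of Proposition~\ref{doublepoints} gives
$h \le e(\emptyset) \le \dim X$.
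\end{proof}

\begin{coro}\label{whitney}
For $n \ge 2$, a very general intersection of $n+1$ quadrics in
$\PP^{2n+1}$ embeds into no toric variety of dimension at most $2n$.
\qed
\end{coro}

\begin{exam}
For $m \ge 4$, the secant variety of the Grassmannian of
two-dimensional subspaces of $\KK^{m}$ consists of the alternating
tensors of rank at most four. So the smallest toric varieties
containing this Grassmannian have dimension $4m-11$.
\end{exam}

Zak's theorem on linear normality states that a smooth nondegenerate
$n$-fold $Y \subset \PP^{r}$ with $\Sec(Y) \ne \PP^{r}$ satisfies
$\dim \Sec(Y) \ge \frac{3}{2}n+1$, see~\cite[Chap.~II]{Za}. Applying
it to the embedding by a complete linear system, we obtain from
Theorem~\ref{secant} a version for toric ambient spaces:

\begin{coro}
Let $Y$ be a smooth projective variety of dimension $n \ge 1$ whose
Picard group is generated by a very ample bundle $L$. If $Y$ embeds
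into a toric variety of dimension $d < \frac{3}{2}n+1$, then
$\dim H^{0}(Y,L) \le d+1$. \qed
\end{coro}

\section{Simplicial fans}\label{sec:simplicial}

For $\QQ$-factorial toric varieties, Theorem~\ref{main} takes a
simpler form. We begin with weighted projective spaces.

\begin{coro}\label{wps}
Let $n \ge 2$. A weighted projective space is $n$-universal if and
only if its dimension is at least $2n+1$.
\end{coro}

\begin{proof}
Combine Example~\ref{wpsfan}, Proposition~\ref{embedding} and
Corollary~\ref{whitney}.
\end{proof}

\begin{prop}\label{simplicial}
Let $n \ge 2$, and let $X$ be the toric variety of a simplicial fan
$\Sigma$. Assume that $\KK$ has characteristic zero or that $X$ is
smooth. Then $X$ is $n$-universal if and only if for some
$\tau \in \Sigma$ there is a set $R$ of primitive generators of rays
of $\Sigma_{\tau}$ with the following properties:
\begin{enumerate}
\item $R$ is balanced.
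\item Any $n$ or fewer elements of $R$ generate a cone of
$\Sigma_{\tau}$.
\item $R$ has rank at least $2n+1$, and its image in
$N(\tau) \otimes_{\ZZ} \KK$ has rank at least $2n$.
\end{enumerate}
\end{prop}

\begin{proof}
Such a set $R$ is $n$-admissible by Lemma~\ref{smallcones}.
Conversely, let $X$ be $n$-universal, and let
$A \subset \Hb(\Sigma_{\tau})$ be $n$-admissible. If $X$ is smooth,
then $\Hb(\Sigma_{\tau})$ consists of the primitive ray generators,
and we take $R := A$.

In characteristic zero, let $R$ be the set of primitive generators of
the rays of all the cones $\sigma(\{v\})$, $v \in A$. Each $v$ is a
positive rational combination of the generators of its cone. So $R$ is
balanced, and its rank is at least that of $A$. Any $n$ or fewer
elements of $R$ lie in $\sigma(I)$ for some $I \subset A$ with
$|I| \le n$. As this cone is simplicial, they generate one of its
faces.
\end{proof}

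In characteristic zero, these conditions do not change if the lattice
is replaced by a commensurable one. Thus a $\QQ$-factorial toric
variety is then $n$-universal if and only if its quotient by any given
finite subgroup of the torus is.

\begin{exam}
For the fan of a product of projective spaces, a balanced set of ray
generators consists of all the generators belonging to some of the
factors. It is $n$-neighbourly if and only if these factors have
dimension at least $n$. The orbit closures are products of linear
subspaces. Hence, for $n \ge 2$, the variety
$\PP^{d_{1}} \times \cdots \times \PP^{d_{k}}$ is $n$-universal if and
only if the sum of the $d_{j}$ with $d_{j} \ge n$ is at least $2n+1$.
\end{exam}

\section{Toric varieties containing all surfaces}\label{sec:surfaces}

We return to the question of Banks, Coskun and Tucker, which is the
case $n=2$ of Theorem~\ref{main}. In characteristic zero, writing out
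Definition~\ref{admissible} gives:

\begin{coro}\label{surfaces}
Let $\KK$ have characteristic zero. The toric variety of a fan
$\Sigma$ contains every smooth projective surface if and only if for
some $\tau \in \Sigma$ there is a balanced set
$A \subset \Hb(\Sigma_{\tau})$ with the following properties:
\begin{enumerate}
\item $A$ has rank at least five.
\item Every $v \in A$ satisfies $e(\{v\}) \ge 3$.
\item Every two-element subset $I \subset A$ lies in a cone of
$\Sigma_{\tau}$. Moreover, either $e(I) \ge 2$, or $e(I) = 1$ and $I$
has a visible element. \qed
\end{enumerate}
\end{coro}

Our first example shows that visibility cannot be omitted, and that
for nonsimplicial fans the answer depends on the lattice. Let $N$ be
the lattice of rank five generated by vectors
$v_{1},v_{2},w_{1},w_{2},w_{3},z_{1},z_{2}$ subject to
$$
c := v_{1}+v_{2} = w_{1}+w_{2}+w_{3} = -z_{1}-z_{2}.
$$
The cone $\sigma := \cone(v_{1},v_{2},w_{1},w_{2},w_{3})$ has
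dimension four and contains $c$ in its relative interior. Its six
facets $\varphi$ arise by omitting one $v_{i}$ and one $w_{j}$, and
each of them is generated by a part of a basis of $N$. Let $\Sigma$ be
the fan with the maximal cones
$$
\sigma + \cone(z_{1}), \qquad
\sigma + \cone(z_{2}), \qquad
\varphi + \cone(z_{1},z_{2}).
$$

The associated toric variety $X$ is the cone in $\PP^{7}$ over the
Segre variety $\PP^{1} \times \PP^{2}$ with a line as its vertex. It
is defined by the $2 \times 2$ minors of a $2 \times 3$ matrix of
coordinates. Let $X'$ be the projective toric variety of the same fan
with respect to the lattice $N' := N + \ZZ \frac{c}{2}$. In
characteristic different from two, $X'$ is the quotient of $X$ by the
involution that changes the sign of the matrix and fixes the other two
coordinates.

\begin{prop}
The fivefold $X$ is $2$-universal, but $X'$ is not.
\end{prop}

\begin{proof}
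The set of the seven generators is balanced and generates $N$. So we
have $e(I) = e_{\KK}(I) = 5 - \dim \sigma(I)$ for it. Every pair of
generators other than $I = \{v_{1},v_{2}\}$ generates a
two-dimensional cone of $\Sigma$. For this pair, $\sigma(I) = \sigma$
and $e(I) = 1$. There are linear forms
$u_{ij} \in \sigma^{\vee} \cap M$ with
$$
\pair{u_{ij}}{v_{k}} = \delta_{ik},
\qquad
\pair{u_{ij}}{w_{l}} = \delta_{jl},
$$
and they show that $b(I) = 0$. Thus the seven generators form a
$2$-admissible set.

Suppose that $X'$ is $2$-universal. Its proper orbit closures have
dimension less than five, so Theorem~\ref{main} gives a $2$-admissible
set $A \subset N'$ for $\Sigma$ itself. By~\eqref{ineq1}, this set has
rank five, and the cones $\sigma(\{x\})$, $x \in A$, have dimension at
most two. Those of the seven generators that lie in one of these cones
form a balanced set of rank five. Every relation among the generators
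has the form
$$
\alpha(v_{1}+v_{2}) + \beta(w_{1}+w_{2}+w_{3})
+ (\alpha+\beta)(z_{1}+z_{2}) = 0.
$$
For $\alpha = 0$, the vectors involved have rank at most four. Hence
there are $x_{1},x_{2} \in A$ with $v_{k} \in \sigma(\{x_{k}\})$.

The elements $x_{1}$ and $x_{2}$ are distinct, and for
$I := \{x_{1},x_{2}\}$ the cone $\sigma(I)$ contains~$\sigma$. From
$e(I) \ge 1$ we get $\sigma(I) = \sigma$. Then $e_{\KK}(I) \le 1$, and
by~\eqref{ineq2} one element, say~$x_{1}$, is visible in $I$. So there
is a $u \in \sigma^{\vee}$, integral on $N'$, with
$\pair{u}{x_{1}} = 1$ and $\pair{u}{x_{2}} = 0$. The second equation
implies $\pair{u}{v_{2}} = 0$.

As $x_{1}$ lies in a facet of $\sigma$, it is annihilated by some
$u_{ij}$. This form takes half-integral, nonintegral values on
$N' \setminus N$, so $x_{1}$ belongs to $N$. Therefore $x_{1}$ is a
combination of the generators of $\sigma(\{x_{1}\})$ with positive
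integer coefficients. We obtain
$$
0 \le \pair{u}{c} = \pair{u}{v_{1}} \le \pair{u}{x_{1}} = 1.
$$
Since $c \in 2N'$, the number $\pair{u}{c}$ is even and hence zero.
But then $u$ vanishes on all of $\sigma$, which contradicts
$\pair{u}{x_{1}} = 1$.
\end{proof}

The second example shows that the characteristic matters, even for
simplicial fans.

\begin{exam}
Let $\Sigma$ be the fan of $\PP^{5}$ in
$N_{0} := \ZZ^{6}/\ZZ(1,\ldots,1)$. For a prime $p \ge 7$, let $X$ be
the toric variety of $\Sigma$ with respect to the lattice
$$
N := N_{0}
+ \ZZ \, \tfrac{1}{p}(0,1,2,3,4,5)
+ \ZZ \, \tfrac{1}{p}(0,1,4,9,16,25).
$$
We have $N/N_{0} \cong (\ZZ/p\ZZ)^{2}$. If the characteristic of $\KK$
is not $p$, then the classes of the six standard basis vectors form a
$2$-admissible set by Lemma~\ref{smallcones}. So $X$ is $2$-universal.

Now let the characteristic be $p$. A nonconstant polynomial of degree
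at most two over $\ZZ/p\ZZ$ takes each value at most twice. So no
three coordinates of a vector $v \in N \setminus N_{0}$ are equal. The
cone $\sigma(\{v\})$ is generated by the basis vectors for which the
coordinate of $v$ is not minimal, and hence it has dimension at least
four. By~\eqref{ineq1}, a $2$-admissible set would therefore lie in
$N_{0}$. But $N_{0}$ spans only a three-dimensional subspace of
$N \otimes_{\ZZ} \KK$, which violates~\eqref{ineq2} for
$I = \emptyset$. The proper orbit closures have dimension less than
five, so $X$ is not $2$-universal.
\end{exam}

We close with a comment on the ground field.

\begin{rem}
Uncountability of $\KK$ was needed only to find a test surface in
Lemma~\ref{testexists}; for $n \ge 3$, a general intersection of
quadrics suffices there. Thus Proposition~\ref{embedding} and
Theorem~\ref{secant} hold over every algebraically closed field. The
same is true of Theorem~\ref{main} for $n \ge 3$, and for $n = 2$
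whenever a test surface exists over that field.
\end{rem}

\end{document}
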